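# Exact Stokes Multipliers for Discrete Painlevé II

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi, Lustri and Luu described the Stokes phenomena of the second discrete Painlevé equation by formal methods, leaving one constant to numerical computation. We construct the meromorphic solutions behind their vanishing series, for all parameter values, and solve the Stokes problem exactly. We identify the Borel sums of the series and prove that every active Stokes ray carries the multiplier $2i\sin(\pi\gamma/\alpha)$. We deduce the late-order terms in closed form, prove the error-function smoothing, and find regions of validity bounded by curves of poles. The method also gives the exact multiplier for one branch of the non-vanishing scaling.

## 1 Introduction

The subject of this paper is the second discrete Painlevé equation ($\mathrm{dP_{II}}$)
$$x_{n+1}+x_{n-1}=\frac{(\alpha n+\beta)x_n+\gamma}{1-x_n^2},\qquad \alpha\ne0,\tag{1}$$
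for large complex $n$. With $\nu=n+\beta/\alpha$, $t=2/\alpha$ and $\mu=\gamma/\alpha$, it reads
$$\tfrac t2\big(1-x(\nu)^2\big)\big(x(\nu+1)+x(\nu-1)\big)=\nu x(\nu)+\mu .\tag{2}$$

Following work on $\mathrm{dP_I}$ [2], Joshi, Lustri and Luu [1] studied a formal solution of (1) through a factorial-over-power ansatz. They predicted solutions with a free parameter hidden beyond all orders (type one), and special solutions valid in larger regions (type two). Their analysis does not prove that these solutions exist, and its prefactor constant is computed numerically for one choice of parameters.

We prove the following for complex $\mu$.

- One meromorphic function gives all solutions of (2) that tend to zero (Theorem 1).
- Explicit members of this family are the Borel sums of the series of [1]. For $\mu\notin\mathbb Z$ there are either two Stokes rays or infinitely many, depending on position, and the multiplier is always $2i\sin\pi\mu$ (Theorem 2).
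- The late-order terms have a closed form throughout a cut plane (Theorem 3).
- There are infinitely many solutions of type two, whose regions of validity end at curves of poles. One further solution is valid everywhere off the real axis (Theorem 4).

The multiplier comes from a second, convergent expansion whose coefficients have poles at integer $\nu$. An exponentially small term must cancel these poles, and their residues contain the partial products of Euler's product for the sine.

### 1.1 Background

A continuum limit of (1) is the second Painlevé equation. For its decaying solutions, Its and Kapaev [3] obtained a multiplier proportional to $\sin\pi\mu$ by the Riemann–Hilbert method. The linearisation of (2) is solved by Anger–Weber functions, whose resurgence was studied by Nemes [4]. Accumulating Stokes curves were found for the linear discrete Airy equation in [5]. Immink [6] gave a general existence theory for nonlinear difference equations with fixed parameters.

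We use the known fact that (2) is a Bäcklund relation for the fifth Painlevé equation $\mathrm{P_V}$ [7]. Solutions of $\mathrm{P_V}$ holomorphic at the origin were studied in [8]. Its exponentially small corrections at infinity, with fixed parameters, were found in [9]. Poles of Taylor coefficients in a parameter were studied for another Painlevé equation by Kitaev [10].

For differential equations with a large parameter, Borel summability away from the Stokes graph is treated in [11, 12]. The recent paper [13] covers all six Painlevé equations and computes monodromy data in selected chambers. Our contribution is to identify the sums as solutions of (2), and to determine their jumps, late-order terms and regions of validity.

### 1.2 Borel sums and Stokes rays

We write $x\sim\hat x$ if $x$ is holomorphic for large $|\nu|$ and has the asymptotic expansion $\hat x$. Estimates are uniform on closed subsectors and locally uniform in the other variables. The Borel sum in the direction $\theta$ is the Laplace integral of the Borel transform along $e^{-i\theta}\mathbb R_+$. A Stokes ray is a direction across which this sum changes. We use two classical results [14].

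*Ramis–Sibuya theorem.* Suppose that finitely many sectors cover a neighbourhood of infinity, and that bounded holomorphic functions on them have exponentially small differences. Then these functions share a Gevrey-1 expansion, with bounds uniform in parameters.

*Watson's theorem.* On a sector of opening greater than $\pi$, an exponentially small holomorphic function is zero. A function with a Gevrey-1 expansion on such a sector is the Borel sum in the bisecting direction.

### 1.3 Paper outline

Section 2 introduces the two expansions. Section 3 contains the main results, and Section 4 treats the non-vanishing scaling. Section 5 concludes. The longer constructions are in Appendices A and B.

## 2 Asymptotic series expansions

In this section we recall the divergent series of [1], and then compute the residues of a convergent one.

### 2.1 The divergent series

The scaling of [1] is $s=\epsilon n$, $\alpha=\epsilon\hat\alpha$, $\gamma=\epsilon\hat\gamma$. Thus $\mu$ is fixed, $t$ is large, and $z=\nu/t=(\hat\alpha s+\beta)/2$. The unique formal solution of (2) without constant term is
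$$\hat x=\sum_{r\ge0}a_r(z)\,t^{-2r-1},\qquad a_0=-\frac{\mu}{z-1},\tag{3}$$
where
$$(z-1)a_r=\sum_{j=1}^r\frac{a_{r-j}^{(2j)}}{(2j)!}-\sum_{i+j+k+l=r-1}\frac{a_i\,a_k\,a_l^{(2j)}}{(2j)!}.$$
By induction, $a_r$ is a polynomial in $1/(z-1)$ of degree at most $3r+1$.

We put $w=1/z=t/\nu$, with $\log t=\log\nu+\log w$, and regard (3) as an odd series in $1/\nu$ at fixed $w$. Define
$$p=\sqrt{1-w^2},\qquad \xi=p+\log\frac{w}{1+p},\qquad \zeta=e^\xi,\qquad J=\frac{e^{\nu\xi}}{\sqrt{2\pi\nu p}}.\tag{4}$$
Then $\nu\xi=-t\chi$, where $\chi=z\operatorname{arccosh}z-\sqrt{z^2-1}$ is the singulant.

The map $\xi$ is familiar from Bessel functions [15, Ch. 11]. It takes the upper half $w$-plane conformally onto
$$\{\operatorname{Re}\xi>0\}\cup\{0<\operatorname{Im}\xi<\pi\},$$
with $\xi(1)=0$, $\xi(-1)=i\pi$, and $\xi=-iw+i\pi/2+o(1)$ at infinity. We call the segment $(0,i\pi)$ the *gate*. The gate and its mirror image bound an eye-shaped domain $K\supset(-1,1)$ of the $w$-plane, which $\zeta$ maps conformally onto the unit disc.

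### 2.2 The convergent series

Let $D=t\,\partial_t$, and consider the system
$$Dx=\nu x+\mu-t(1-x^2)y,\qquad Dy=-(\nu+1)y-\mu+t(1-y^2)x .$$
Eliminating $y$ gives a form of $\mathrm{P_V}$,
$$D^2x=\frac{(\nu x+\mu)(\nu+\mu x)-x(Dx)^2}{1-x^2}+(\mu t-t^2x)(1-x^2).\tag{5}$$
Eliminating $x$ gives (5) for $y$, with $\nu+1$ in place of $\nu$. Both eliminations are reversible. Hence
$$\mathcal Bx=\frac{\nu x+\mu+Dx}{t(1-x^2)}$$
maps solutions of (5) with parameter $\nu$ to solutions with parameter $\nu-1$. A family of solutions with $\mathcal Bx(\nu)=x(\nu-1)$ therefore satisfies
$$t(1-x^2)\,x(\nu\pm1)=\nu x+\mu\mp Dx,\tag{6}$$
and adding these two relations gives (2). Equations (2), (5) and (6) are invariant under the reflection $(\nu,t,x)\mapsto(-\nu,-t,-x)$.

At $t=0$, $x=-\mu/\nu$, the linear part of (5) is $D^2-\nu^2$. So for generic $\nu$ there is a unique power series solution
$$X=\sum_{k\ge0}c_k(\nu)t^k,\qquad c_0=-\mu/\nu .$$
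By uniqueness, $X$ is invariant under the reflection and $\mathcal BX(\nu)=X(\nu-1)$. Thus $X$ solves (2). Its convergence for large $\nu$ is proved in Appendix A.

**Proposition 1.** *The rational function $c_k$ has poles only at integers $|\nu|\le k$. At $\nu=n\ge0$, the coefficient $c_n$ has at most a simple pole, with residue*
$$R_n=-\frac{\mu}{2^n\,n!}\prod_{j=1}^n\Big(1-\frac{\mu^2}{j^2}\Big).\tag{7}$$

*Proof.* By (2), for $k\ge1$ the quantity $2\nu c_k(\nu)$ is the coefficient of $t^{k-1}$ in $(1-X(\nu)^2)(X(\nu+1)+X(\nu-1))$. The first claim follows by induction. When $k=n$, the only term singular at $\nu=n$ is $(1-c_0(\nu)^2)\,c_{n-1}(\nu-1)$. Hence $2nR_n=(1-\mu^2/n^2)R_{n-1}$, and $R_0=-\mu$. ∎

By the reflection formula for the gamma function, for $n>|\mu|$,
$$R_n=-\frac{\sin\pi\mu}{\pi}B(n),\qquad B(\nu)=\frac{\Gamma(\nu+1+\mu)\,\Gamma(\nu+1-\mu)}{2^\nu\,\Gamma(\nu+1)^3}.\tag{8}$$

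## 3 Exponential asymptotics

We first describe the true solutions and their jumps. The late-order terms, the smoothing and the regions of validity then follow.

### 3.1 Tronquée solutions

**Theorem 1.** *There is a solution $x(\nu,t;C)$ of (2), (5) and (6), meromorphic in $(\nu,\log t,C)\in\mathbb C^3$, with the following properties. Put*
$$\sigma=C+\sin\pi\mu\,\cot\pi\nu ,$$
*and let $w$ lie in a compact subset of $K$.*

*(a) We have $x=X$ when $\sigma=0$, and $X\sim\hat x$ as $\nu\to\infty$ with $\operatorname{dist}(\nu,\mathbb Z)\ge\frac14$. For such $\nu$ in a closed subsector of $|\arg\nu|<\pi$, there is a fixed $\delta>0$ such that $x$ is holomorphic for $|\sigma J|\le\delta$, and*
$$\partial_Cx=J\big(1+O(\nu^{-1})+O(\sigma J)\big).\tag{9}$$

*(b) Let $n$ be a large positive integer and let $C(\nu)$ be holomorphic on $|\nu-n|\le\frac14$. If $|\sigma J|\le\delta$ on the boundary circle, with $w$ fixed, then $x$ is holomorphic in the disc.*

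*(c) Fix $t$ and $\nu_0$. Every solution of (2) on $\nu_0+\mathbb N$ that tends to zero agrees, for large $\nu$, with $x(\nu,t;C)$ for exactly one $C$.*

The proof is in Appendix A. Since (2) involves only integer shifts, $C$ may be any entire function of $\nu$ with period one.

### 3.2 Stokes multipliers

For $m\in\mathbb Z$, let $x_m$ be the solution with
$$\sigma=\sigma_m=\sin\pi\mu\;\frac{e^{(2m+1)\pi i\nu}}{\sin\pi\nu}.\tag{10}$$
The corresponding $C$ is entire and periodic. It equals $i\sin\pi\mu$ for $x_0$ and $-i\sin\pi\mu$ for $x_{-1}$.

**Theorem 2.** *(a) Let $w\in K\setminus\{0\}$. Put $\xi_m=\xi+2\pi im$ and $\theta_m=-\arg(-\xi_m)\in(-\frac\pi2,\frac\pi2)$. Then*
$$x_m\sim\hat x\quad\text{for}\quad\theta_m-\tfrac\pi2<\arg\nu<\theta_{m+1}+\tfrac\pi2,$$
*and $x_m$ is the Borel sum of $\hat x$ in the directions $\theta_m<\theta<\theta_{m+1}$. For $|\arg\nu-\theta_m|<\frac\pi2$,*
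$$x_m-x_{m-1}=2i\sin\pi\mu\;e^{2\pi im\nu}J\,\big(1+O(\nu^{-1})\big).\tag{11}$$

*(b) Let $\operatorname{Im}w\ge0$ and $w\notin K\cup\{\pm1\}$, so that $|\arg\xi|\le\frac\pi2$. Then $x_{-1}\sim\hat x$ for $-\frac\pi2<\arg(\nu\xi)<\frac{3\pi}2$, and $x_{-1}$ is the Borel sum for $0<\theta+\arg\xi<\pi$. Its reflection $\tilde x(\nu,w)=-x_{-1}(e^{-i\pi}\nu,w)$ is the Borel sum for $\pi<\theta+\arg\xi<2\pi$. For $|\arg(\nu\xi)-\pi|<\frac\pi2$,*
$$\tilde x-x_{-1}=2i\sin\pi\mu\;J\,\big(1+O(\nu^{-1})\big).\tag{12}$$

Opposite directions follow by reflection. The case $\operatorname{Im}w<0$ of (b) follows by complex conjugation.

*Proof.* Suppose first that $\operatorname{dist}(\nu,\mathbb Z)\ge\frac14$. By (10), $\sigma_mJ$ is $O(e^{\nu\xi_{m+1}})$ for $\operatorname{Im}\nu\ge0$ and $O(e^{\nu\xi_m})$ for $\operatorname{Im}\nu\le0$. It is therefore exponentially small in the stated sector, and by (9) so is $x_m-X$. Since
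$$\sigma_m-\sigma_{m-1}=2i\sin\pi\mu\;e^{2\pi im\nu},$$
integrating (9) gives (11). Theorem 1(b) and the maximum principle extend the expansion and (11) to the discs around the integers.

The sectors of $x_0$, of its reflection, and of $X$ cover a neighbourhood of infinity. By the Ramis–Sibuya theorem the expansions are Gevrey-1. The angles $\theta_m$ increase with $m$, so the sector of $x_m$ has opening greater than $\pi$, and Watson's theorem completes (a).

Part (b) is proved in Appendix B. ∎

For $t>0$, the case $m=0$ of (11) describes the Stokes curve $z>1$ of [1]. Part (b) describes the two curves that leave $z=1$ at angles $\pm2\pi/3$. It also shows that the second turning point $z=-1$ causes no switching.

### 3.3 Late-order terms

The functions $\chi^2$ and $(z^2-1)^{1/4}\chi^{1/2}$, taken positive for $z>1$, are holomorphic on $\mathbb C\setminus(-\infty,-1]$. They vanish only at $z=1$.

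**Theorem 3.** *Let $\mu\notin\mathbb Z$. Uniformly on compact subsets of $\mathbb C\setminus(-\infty,-1]$, as $r\to\infty$,*
$$(z^2-1)^{1/4}\chi^{2r+1/2}\,a_r(z)=-\frac{\sqrt2\,\sin\pi\mu}{\pi^{3/2}}\;\Gamma\big(2r+\tfrac12\big)\big(1+O(r^{-1})\big).\tag{13}$$

*Proof.* Let $z\ne0,1$. We build an odd, sectionally holomorphic function $F(\nu)\sim\hat x$.

If $w\notin K$, take the two Borel sums of Theorem 2(b). If $w\in K$, choose $|\operatorname{Im}\xi|<\pi$, so that $\theta_{-1}<0<\theta_1$ and $|\xi_{\pm1}|>|\xi|$. Let $F$ equal $x_{-1}$, $x_0$ and $X$ for $\arg\nu$ in $(\theta_{-1},\theta_0)$, $(\theta_0,\theta_1)$ and $(\theta_1,\theta_{-1}+\pi)$ respectively.

In both cases the jump of $F$ across the ray $L=\{\nu\xi<0\}$ is
$$\Delta=2i\sin\pi\mu\;J\,(1+O(\nu^{-1})).$$
Apart from the opposite ray, all other jumps are $O(e^{-(|\xi|+c)|\nu|})$ with $c>0$. Cauchy's formula outside a large circle gives
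$$F(\nu)=\frac1{\pi i}\int_L\frac{\nu\,\Delta(\nu')}{\nu'^2-\nu^2}\,d\nu'+\cdots,\tag{14}$$
where the dots denote the integrals over the other rays and the circle. Taking the coefficient of $\nu^{-2r-1}$, we find
$$z^{2r+1}a_r=-\frac1{\pi i}\int_L\Delta(\nu')\,\nu'^{2r}d\nu'+O\Big(\frac{(2r)!}{(|\xi|+c)^{2r}}\Big)
=-\frac{2\sin\pi\mu}{\pi}\,\frac{\Gamma(2r+\frac12)}{\sqrt{2\pi p}\,(-\xi)^{2r+1/2}}\big(1+O(r^{-1})\big).$$
This is (13), because $\chi=-z\xi$ and $zp=\sqrt{z^2-1}$.

The left side of (13) is holomorphic at $z=0$. It is also holomorphic at $z=1$, where the factor multiplying $a_r$ vanishes to order $3r+1$. The maximum principle covers these two points. ∎

If $\mu\in\mathbb Z$, all jumps vanish and the series converges. This agrees with the known rational solutions [16].

Letting $z\to1$ in (13) gives the constant of [1, Appendix B]:
$$\Lambda_2=-\frac{\hat\alpha^{1/4}}{2\pi^{3/2}}\,\sin\frac{\pi\hat\gamma}{\hat\alpha}.$$
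For $\hat\alpha=-2$ and $\hat\gamma=1$ this is $(0.0755\ldots)(1+i)$. The numerical estimate in [1] is $0.0757(1+i)$.

### 3.4 Stokes smoothing

Formula (14) also proves Berry's error-function law [17] for this nonlinear problem.

**Proposition 2.** *Let $z\notin(-\infty,-1]\cup\{0,1\}$, and let $x^+$ be the Borel sum on the anticlockwise side of $L$. Put $\lambda=|t\chi|$. If $2N=\lambda+O(1)$ and $\arg(t\chi)=\tau\lambda^{-1/2}$ with $\tau$ bounded, then*
$$x^+-\sum_{r<N}a_rt^{-2r-1}=i\sin\pi\mu\;J\,\big(\operatorname{erfc}(\tau/\sqrt2)\big)+o(J).$$

*Proof.* Subtracting $N$ terms inserts the factor $(\nu'/\nu)^{2N}$ in (14). The terms denoted by dots become exponentially smaller than $J$.

On $L$, put $|\nu'|=|\nu|(1+v\lambda^{-1/2})$. Deform the path by a bounded amount in $v$, so that it passes below the pole. By Laplace's method, the integral is $2i\sin\pi\mu\,J$ times
$$\frac1{2\pi i}\int\frac{e^{-(v^2+\tau^2)/2}}{v-i\tau}\,dv+o(1)=\tfrac12\operatorname{erfc}(\tau/\sqrt2)+o(1).\qquad∎$$

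Near $z>1$, (9) now shows that the optimally truncated remainder of $x(\nu,t;C)$ is
$$J\big(C-i\sin\pi\mu\,\operatorname{erf}(\tau/\sqrt2)+o(1)\big).$$
This corrects three details of [1]. The prefactor is $(z^2-1)^{-1/4}$, the jump of the multiplier is constant along the curve, and that jump depends on $\gamma$.

### 3.5 Stokes structure

We now let $t\to+\infty$, as in the main example of [1]. Put $\chi_k=\chi-2\pi ikz$, with $\chi$ principal on $\mathbb C\setminus(-\infty,1]$.

**Theorem 4.** *(a) $X\sim\hat x$ for all $z\in\mathbb C\setminus\mathbb R$.*

*(b) Let $C$ be entire and periodic. Suppose that $\sigma\sim\sigma_*e^{2\pi ik\nu}$, with $\sigma_*\ne0$ and $k\in\mathbb Z$, as $\pm\operatorname{Im}\nu\to+\infty$. In the half-plane $\pm\operatorname{Im}z>0$, we have $x\sim\hat x$ wherever $\operatorname{Re}\chi_k>0$. Every point of that half-plane with $\operatorname{Re}\chi_k=0$ lies within $O(t^{-1}\log t)$ of a pole of $x$.*

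*Proof.* If $w\in K$, the expansions follow from Theorem 1. Otherwise we may assume by conjugation that $\operatorname{Im}z<0$.

Consider $f(\lambda)=\operatorname{Re}\big(z\,\xi(\lambda/z)\big)$ for $\lambda>0$. The quantity $\lambda f'=\operatorname{Re}\sqrt{z^2-\lambda^2}$ either never vanishes or vanishes identically, so $f$ is monotone. The ray $\lambda/z$ meets the gate at some $\lambda\le1$. There $f$ lies in the open interval between $0$ and $\operatorname{Re}(i\pi z)$. As $\lambda\to\infty$, $f$ tends to the midpoint of that interval. Hence $f(1)$ lies in the interval too.

It follows that $\operatorname{Re}\chi_k\neq0$ for every $k$. It also follows that a segment through the gate, on which $\operatorname{Re}(\nu\xi)$ is constant, joins $w$ to a point of $K$. The expansion holds near that point. Along the segment, the Volterra kernel $\nu^{-1}\sinh\nu(\xi-\xi')$ for equation (A2) below is $O(\nu^{-1})$. The contraction argument of Appendix A.1 therefore carries the expansion to $w$.

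Now let $\operatorname{Re}\chi_k(z_0)=0$, so that $1/z_0\in K$. Put $u=\operatorname{arccosh}z_0$. Then $\operatorname{Re}u>0$ and $\chi_k'(z_0)=u-2\pi ik\ne0$. Hence we can choose $\nu_t=tz_0+O(\log t)$ such that, at $\nu=\nu_t+v$,
$$y:=\sigma J\to2\sinh u\;e^{-(u-2\pi ik)v}$$
locally uniformly in $v$.

By Theorem 1, $x$ is a bounded holomorphic function of $(\nu,w,y)$ for $|y|\le\delta$. By Cauchy's estimates, its variation through $\nu$ and $w$ tends to zero for bounded $v$. Any subsequential limit is thus a function $G(y)=y+O(y^2)$, and (2) gives
$$\tfrac12\big(1-G(y)^2\big)\big(G(e^uy)+G(e^{-u}y)\big)=G(y)\cosh u .$$
Since $\cosh lu\ne\cosh u$ for $l\ge2$, this determines $G$. Substitution confirms that $G=y/(1-y^2/(4\sinh^2u))$. Therefore
$$x(\nu_t+v)\to\frac{\sinh u}{\sinh\big((u-2\pi ik)v\big)}$$
for $v$ near any large positive integer. Applying (2) backwards finitely many times gives uniform convergence on a small circle about $v=0$. The limit has a non-zero residue there, so $x$ has a pole inside the circle. ∎

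The last step is a discrete version of the matching used in [18].

A constant $C\ne\pm i\sin\pi\mu$ has $k=0$ in both half-planes. These are the type one solutions. For $\mu\notin\mathbb Z$, the solution $x_m$ has $k=m+1$ above the real axis and $k=m$ below it. By Theorem 1, all of these solutions are also valid across $z>1$.

The type two solutions of [1] are $x_0$ and $x_{-1}$. Neither is valid in a whole half-plane. For example, $\operatorname{Re}\chi_1<0$ just above $(-\infty,-1)$, so $x_0$ has a second curve of poles, which does not appear in [1].

## 4 Non-vanishing asymptotics

The second scaling of [1] is $\alpha=\hat\alpha/\epsilon$, $\beta=\hat\beta/\epsilon^2$, $\gamma=\hat\gamma/\epsilon^3$, with $s=\epsilon n$ and $\hat\gamma\ne0$. Now $\nu$ has order $\epsilon^{-1}$ and $\mu$ has order $\epsilon^{-2}$. By the symmetry $(x,\mu)\mapsto(-x,-\mu)$ we may assume $\operatorname{Re}\mu\ge0$.

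In this section we redefine
$$w=\frac{t\mu^2}{\nu^3}=\frac{2\hat\gamma^2}{(\hat\alpha s+\hat\beta)^3}.$$
To leading order $x=-(\mu/\nu)q$, where $wq^3+q=1$. We take the root with $q(0)=1$, which is the one whose Stokes structure is drawn in [1, §4.1]. Put
$$\kappa=\sqrt{3-2q},\qquad \zeta=e^\xi=\frac{1-\kappa}{1+\kappa}\exp\frac{6\kappa}{3-\kappa^2},\qquad E=\frac{\mu\,q^{3/2}\,e^{\nu\xi}}{(2\pi\nu)^{3/2}\,\kappa^{1/2}},$$
and define $\theta_m$ from $\xi$ as in Theorem 2.

**Theorem 5.** *Let $\epsilon\to0^+$, with $s$ in a compact set on which $|\zeta|<1$. Equation (2) has solutions $x_m$, $m\in\mathbb Z$, that are holomorphic and asymptotic to the formal series with leading term $-(\mu/\nu)q$ wherever $\theta_m-\frac\pi2<\arg\nu<\theta_{m+1}+\frac\pi2$. For $|\arg\nu-\theta_m|<\frac\pi2$,*
$$x_m-x_{m-1}=2\pi i\;e^{2\pi im\nu}E\,\big(1+O(\epsilon)\big).\tag{15}$$

*Proof.* Put $h=\nu/\mu=O(\nu^{-1})$, $x=-Q/h$ and $Q=e^\phi+\frac14h^2e^{-\phi}$. Then (5) becomes $D^2\phi=\nu^2V$, where
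$$V=\frac{(Q-1)(Q-h^2)}{(Q^2-h^2)^{3/2}}+w(1+wh^2Q)(Q^2-h^2)^{1/2}.$$
We check hypotheses (H1)–(H3) of Appendix A, treating $\nu h$ as a bounded parameter.

Differentiation gives (H1) and (H3), with $\phi_0=\log q$ and $p=\kappa/q$. It also gives
$$p\,\frac{dw}{w}=\frac{8\kappa^4\,d\kappa}{(3-\kappa^2)^2(\kappa^2-1)}=d\xi .$$
On the sphere punctured at $\kappa=\pm\sqrt3$, the only critical value of $\zeta(\kappa)$ is $1$, and the only asymptotic values are $0$ and $\infty$. So the inverse branch with $\kappa(0)=1$ continues to the unit disc. It omits $0$, $\infty$ and $\pm\sqrt3$ there, which gives (H2).

Now apply Appendices A.2 and A.3 with
$$A(\nu)=\frac{\pi e^{(2m+1)\pi i\nu}}{\sin\pi\nu}\,\Big(-\frac12\Big)^{\nu}\frac{\Gamma(\mu+\nu+1)}{\Gamma(\mu-\nu)\,\Gamma(\nu+1)^3},$$
choosing the branch of the power to match that of $\xi$. This function satisfies (A4), and by (7) it has residue $-R_n$ at $\nu=n$.

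We have $\zeta\sim-e^3w/2$ as $w\to0$. Stirling's formula gives $\Gamma(\mu+\nu+1)/\Gamma(\mu-\nu)=\mu^{2\nu+1}(1+O(\epsilon))$. Hence (A3) yields (9) with $E$ in place of $J$, where $\sigma$ is the first factor of $A$. The first paragraph of the proof of Theorem 2 now applies. ∎

As a check, near the turning point $\kappa=0$ we have $\xi\sim-\frac8{45}\kappa^5$. The leading jump of $-\nu x/\mu$ in (15) for $m=0$, divided by $q-\frac32$, then reduces to
$$i\sqrt{\frac{6}{5\pi}}\;(-\nu\xi)^{-1/2}e^{\nu\xi}.$$
This reproduces the known Stokes constant of the first Painlevé equation [19].

## 5 Conclusions

For the vanishing scaling, the solutions predicted in [1] exist and belong to one meromorphic family. Their Stokes multipliers and late-order terms are given by (11)–(13). The singulants $\chi-2\pi imz$ with $m\neq0$ do not affect the leading late-order terms. They nevertheless switch with the same multiplier, and they limit the regions of validity of the type two solutions.

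Our results for the non-vanishing scaling are less complete. Theorem 5 covers one root of the cubic in the region $|\zeta|<1$, and it does not assert Borel summability. We have not treated the two roots for which $x_n\sim\pm i\sqrt{\alpha n/2}$.

## Appendix A. Constructing the solutions

### A.1 Normal form

With $x=\sin\phi$ and $t=\nu w$, equation (5) becomes $D^2\phi=\nu^2V$, where
$$V=\frac{(\sin\phi+\mu/\nu)(1+\mu\nu^{-1}\sin\phi)}{\cos^3\phi}+\Big(\frac{\mu w}{\nu}-w^2\sin\phi\Big)\cos\phi .\tag{A1}$$
Sections A.1–A.3 use only the following properties, which hold here with $\phi_0=0$.

- **(H1)** $V$ is holomorphic in $(\phi,w,1/\nu)$ near a root $\phi_0(w)$ of $V|_{\nu=\infty}$. The formal solution $\hat\phi=\phi_0+O(\nu^{-1})$ satisfies $V_\phi(\hat\phi)=p^2+O(\nu^{-2})$.
- **(H2)** $D\xi=p$, and $w$, $\phi_0$, $p$ are holomorphic functions of $\zeta$ in the unit disc. Moreover $p\ne0$, and $w$ has a simple zero at $\zeta=0$.
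- **(H3)** At $w=0$ and $x=-\mu/\nu$, we have $V=0$ and $V_\phi=1$ exactly.

Let $\Phi$ be a truncation of $\hat\phi$, and put $\phi=\Phi+p^{-1/2}U$. With primes denoting $\xi$-derivatives,
$$U''-\nu^2U=g+bU+\nu^2\mathcal N(U),\tag{A2}$$
where $\mathcal N=O(U^2)$ is holomorphic and
$$g=p^{-3/2}\big(\nu^2V(\Phi)-D^2\Phi\big),\qquad b=\nu^2p^{-2}\big(V_\phi(\Phi)-p^2\big)-p^{-3/2}D^2p^{-1/2}.$$
Thus $b=O(1)$. For any given $M\ge3$, a long enough truncation gives $g=O(\nu^{-M})$.

Suppose that $\partial_\xi^2-\nu^2$ has an inverse $T$ of norm $O(\nu^{-1})$ on a Banach algebra in which these bounds hold. Then
$$U\mapsto T\big(g+bU+\nu^2\mathcal N(U)\big)$$
is a contraction of the ball $\|U\|\le|\nu|^{-2}$, and its fixed point is $O(\nu^{-M})$.

### A.2 A convergent transseries

Fix $\rho<1$. We use the algebra of series $\sum U_{kl}\zeta^k\eta^l$ with norm $\sum|U_{kl}|\rho^k\delta_0^l$. If $\eta$ is a constant multiple of $e^{\nu\xi}$, then $\partial_\xi^2-\nu^2$ multiplies $\zeta^k\eta^l$ by
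$$d_{kl}=\big(k+(l-1)\nu\big)\big(k+(l+1)\nu\big).$$

If $\operatorname{dist}(\nu,\mathbb Z)\ge\frac14$, then $|d_{k0}|\ge|\nu|/4$. So A.1, restricted to $l=0$, gives a solution holomorphic in $|\zeta|<\rho$ with expansion $\hat\phi$. By (H3) and the uniqueness of the power series, this solution is $X$. Since $X$ solves (2), its expansion is the formal solution of (2).

Next take this exact solution as $\Phi$, having constructed it with a slightly larger $\rho$. Then $g=0$, and $b$ vanishes at $\zeta=0$ by (H3). For $U$ divisible by $\eta$, the right side of (A2) therefore has no term $\zeta^0\eta^1$.

In a closed subsector of $|\arg\nu|<\pi$, we have $|d_{k1}|\ge c|\nu|$ for $k\ge1$, and $|d_{kl}|\ge c|\nu|^2$ for $l\ge2$. Let $T$ denote division by $d_{kl}$. The map
$$U\mapsto\eta+T\big(bU+\nu^2\mathcal N(U)\big)$$
has Lipschitz constant $O(\nu^{-1})+O(\delta_0)$ on $\|U\|\le2\delta_0$. It is a contraction for a small $\delta_0$ independent of $\nu$. The part of its fixed point that is linear in $\eta$ equals $\eta(1+O(\nu^{-1}))$. Hence
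$$\partial_\eta U=1+O(\nu^{-1})+O(\eta),\qquad|\eta|\le\delta_0/2.\tag{A3}$$

We normalise $\eta$ so that, for $\operatorname{Re}\nu>0$,
$$x-X=At^\nu+o(t^\nu)\qquad(t\to0),$$
and call this solution $x[A]$. It is the only solution with this behaviour. Indeed, the difference of two such solutions in the variable $\phi$ solves $D^2d=(\nu^2+O(|t|^c))d$ with $c>0$. Every non-zero solution of that equation is asymptotic to a non-zero multiple of $t^\nu$ or $t^{-\nu}$.

The map $\mathcal B$ replaces $At^\nu$ by $2\nu^3(\nu^2-\mu^2)^{-1}At^{\nu-1}$. So $x[A(\nu)]$ solves (6) and (2) provided that
$$A(\nu)=\frac{\nu^2-\mu^2}{2\nu^3}\,A(\nu-1).\tag{A4}$$
This holds first for $\operatorname{Re}\nu>1$, and elsewhere by analytic continuation.

### A.3 Cancelling the poles

Suppose that $A(\nu)+R_n/(\nu-n)$ is holomorphic on the disc $|\nu-n|\le\frac14$. We show that $x[A]$ extends holomorphically from the circle to the disc.

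Let $P$ be the Taylor polynomial of $\Phi$ in $t$ of degree $n$, plus $At^\nu/x_\phi$. Here $x_\phi$ is $dx/d\phi$ at $t=0$. By Proposition 1 the poles at $\nu=n$ cancel, so $P$ is holomorphic on the disc. For small $t$ in a sector, we have on the circle
$$P-\Phi|_{t=0}=O(t),\qquad \nu^2V(P)-D^2P=O(|t|^{n+3/4}).$$
By the maximum principle, both bounds hold on the disc.

For $\psi=\phi-P$, consider the equation
$$\psi(t)=\int_0^t\frac{(t/t')^\nu-(t'/t)^\nu}{2\nu}\Big[\nu^2V(P+\psi)-D^2P-\nu^2\psi\Big](t')\,\frac{dt'}{t'} .$$
By (H3), the bracket has Lipschitz constant $O(t')$ in $\psi$. So for small $t$ the right side is a contraction in the norm $\sup|t|^{-n-1/2}|\psi|$, uniformly on the disc. The resulting solution is holomorphic in $\nu$. On the circle it equals $x[A]$, by the uniqueness in A.2.

At fixed $w$, the integrals $\oint(\nu-n)^jx[A]\,d\nu$ with $j\ge0$ therefore vanish when $\operatorname{Re}\xi$ is large and negative. By continuation in $\xi$ along horizontal lines, they vanish whenever $|\zeta|<\rho$ and $|\eta|\le\delta_0/2$ on the circle. This proves the claim.

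### A.4 Proof of Theorem 1

Take $A=\sigma B(\nu)$. This satisfies (A4), and by (8) it has residue $-R_n$ at $\nu=n$. Since $\zeta\sim ew/2$ as $w\to0$, Stirling's formula gives
$$\eta=\sigma B(\nu)\Big(\frac{2\nu}e\Big)^{\nu}\Big(1-\frac{\mu^2}{\nu^2}\Big)^{-1/2}e^{\nu\xi}=p^{1/2}\sigma J\,\big(1+O(\nu^{-1})\big).$$
Part (a) now follows from A.2, and part (b) from A.3.

If $\log t$, $C$ and $\operatorname{Im}\nu$ are bounded, then $\zeta$ and $\eta$ are small for large $\operatorname{Re}\nu$, so $x$ is holomorphic there. Equation (2) continues it meromorphically to all $\nu$. The domain of $(\nu,\xi,\eta)$ used in A.2 is connected, so this continuation agrees with the series wherever both are defined.

For (c), fix a large $\nu\in\nu_0+\mathbb N$ and write $C=c/J$. By (9),
$$x=o(1)+c\,\big(1+o(1)+O(c)\big).$$
Near the integers, the same estimate follows from (b) and the maximum principle. By Rouché's theorem, some small $c$ matches the given solution at $\nu$.

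Keep this $C$. Both solutions stay small at $\nu+k$, because $J(\nu+1)/J(\nu)\to0$ at fixed $t$. By (2), their difference satisfies $d_0=0$ and
$$|d_k|\le\tfrac14\big(|d_{k-1}|+|d_{k+1}|\big),\qquad k\ge1.$$
Hence $\sup|d_k|=0$. The uniqueness of $C$ follows from (9). ∎

## Appendix B. Borel sums outside $K$

We prove Theorem 2(b) in four steps.

**Step 1: solutions along lines.** A *line* is a path $\xi_0+e^{-i\theta}\mathbb R$ along which $w$ continues analytically without meeting $\pm1$. A line through the gate joins $w=0$ to $w=\infty$. Any other line through a point outside $K$ has both ends at $w=\infty$.

Near $w=\infty$ we have $|\xi|\sim|w|$, and (3) gives $\Phi=O((\nu w)^{-1})$. By (A1), $V(\Phi)/w$ is holomorphic in $(1/w,1/\nu)$. Also $V_\phi(\Phi)-p^2=O(\nu^{-2})$, and $V_{\phi\phi}=O(|w|^{3/2})$ for $|U|\le1$. Hence
$$g=O(\nu^{-M}|w|^{-1/2}),\qquad b=O(|w|^{-2}),\qquad\mathcal N=O(|w|^{-1}U^2).$$

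For $|\arg\nu-\theta|<\frac\pi2$, define along the line
$$Tf(\xi)=-\frac1{2\nu}\Big(\int_{-\infty}^{\xi}e^{-\nu(\xi-\xi')}f(\xi')\,d\xi'+\int_\xi^{\infty}e^{\nu(\xi-\xi')}f(\xi')\,d\xi'\Big).$$
This operator has norm $O(\nu^{-2})$ for the norm $\sup(1+|w|)^{1/2}|f|$. By Cauchy's theorem, $Tf$ is unchanged when the line is rotated slightly. So A.1 applies to holomorphic functions on a union of nearby lines.

We obtain a solution $x\sim\hat x$, with $U=O(\nu^{-M}(1+|w|)^{-1/2})$. The bounds are uniform for lines that stay a fixed distance from $w=\pm1$. By the uniqueness of the fixed point, the solution does not depend on $M$, and it does not change when the line moves continuously.

The lines through $\xi_0$ with $0<\theta+\arg\xi_0<\pi$ form, as $\xi_0$ varies, two connected families. Those through the gate give a solution $Y_1$, and the others give a solution $Y_2$.

**Step 2: differences.** The difference $d$ of two such functions $U$ solves $d''=(\nu^2+O(1))d$. We apply the Liouville–Green theorem [15, Ch. 6] in two ways.

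First, if $d$ is bounded on a fixed disc, it is exponentially small on smaller discs. The sectors of $Y_1$, $Y_2$ and their reflections cover a neighbourhood of infinity. By the Ramis–Sibuya and Watson theorems, $\hat x$ is Gevrey-1 and these solutions are its Borel sums. At a point of $K$ close to the middle of the gate, both $Y_1$ and $x_{-1}$ have the expansion $\hat x$ for $|\arg\nu|\le\frac{3\pi}4$. Watson's theorem gives $Y_1=x_{-1}$.

Second, suppose that the bounds of Step 1 hold for both solutions along a ray to $w=\infty$, on which $\pm\operatorname{Re}(\nu\xi)$ decreases. The $O(1)$ term is then $O(|\xi|^{-3/2})$, which is integrable. Since $d$ is bounded, it is the recessive solution:
$$d=S(\nu)\,e^{\pm\nu\xi}\big(1+O(\nu^{-1})\big).\tag{B1}$$
As $\xi\to\infty$, the error tends to zero and $d'/d\to\pm\nu$. The function $S$ is holomorphic and does not change when the ray is moved.

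**Step 3: no switching comes from $w=-1$.** The Gevrey bounds hold uniformly on a small circle about $w=-1$, by Step 2 and Theorem 2(a). The coefficients of $\hat x$ are holomorphic inside that circle. By the maximum principle, the Borel transform converges in a disc of fixed radius $c$ for all $w$ near $-1$.

Take $\xi_0=i\pi+c'e^{-i\theta}$, with a small $c'\le c/4$ and $\theta\in\{0,\pm\frac\pi3\}$. At this point $Y_1$ and $Y_2$ are the Borel sums on the two sides of the direction $\theta$. They therefore differ by $O(e^{-c|\nu|/2})$ for $|\arg\nu-\theta|\le\frac\pi4$.

Along the ray $\xi_0+e^{-i\theta}\mathbb R_+$, we write (B1) as
$$d=S_1(\nu)\,e^{-\nu(\xi-i\pi)}\big(1+O(\nu^{-1})\big).$$
Evaluating at $\xi_0$ gives $S_1=O(e^{-c|\nu|/4})$. The three choices of $\theta$ cover $|\arg\nu|\le\frac{7\pi}{12}$, so $S_1=0$ by Watson's theorem. Thus $Y_2=Y_1=x_{-1}$. This proves all of Theorem 2(b) except (12).

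**Step 4: the multiplier.** Let $|\arg(\nu\xi_0)-\pi|<\frac\pi2$. Apply (B1) along a ray from $\xi_0$ into $\operatorname{Re}\xi>0$, with direction close to $\arg\xi_0$. This gives
$$\Delta:=\tilde x-x_{-1}=\Sigma(\nu)\,J\,\big(1+O(\nu^{-1})\big),\qquad\Sigma(\nu)=\lim_{t\to\infty}\Delta/J.\tag{B2}$$
By varying $\xi_0$, we see that $\Sigma$ is holomorphic for large $|\nu|$ with $\frac\pi4\le\arg\nu\le\frac{7\pi}4$.

Both solutions satisfy (6) and tend to zero as $t\to\infty$. Subtracting the two copies of (6) gives
$$\Delta(\nu+1)=-\partial_t\Delta(\nu)+o(J)=i\Delta(\nu)+o(J).$$
Also $J\sim\mathrm{const}\cdot t^{-1/2}e^{-it+i\pi\nu/2}$, so $J(\nu+1)\sim iJ(\nu)$. Hence $\Sigma$ has period one, and it extends to an entire function.

Let $\operatorname{Re}\nu$ stay bounded. As $\operatorname{Im}\nu\to-\infty$, formula (B2) at $\xi_0=e^{-i\pi/4}$ gives $\Sigma=O(e^{2|\nu|})$.

As $\operatorname{Im}\nu\to+\infty$, we use (B2) at a point of $K$ close to $\xi=i\pi/2$. By (9), (10) and reflection,
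$$x_{-1}-X=-2i\sin\pi\mu\;J+o(J),\qquad \tilde x-X=O\big(e^{\nu(2\pi i-\xi)}\big)=o(J).$$
So $\Sigma\to2i\sin\pi\mu$. These two bounds exclude every non-constant Fourier mode of $\Sigma$. Therefore $\Sigma=2i\sin\pi\mu$, which is (12). ∎
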